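\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\mathfrak M}
\newcommand{\LL}{\mathfrak L}
\newcommand{\PP}{\mathfrak P}

\begin{document}

\title[A short proof of B\`es's theorem]{A Short Proof of B\`es's Decidability Theorem for Words over an Infinite Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Infinite alphabet, monadic second-order logic, decidability, small model property, Feferman-Vaught method}

\begin{abstract}
B\`es considered monadic second-order logic on words whose letters belong to a structure $\M$ and may be compared with the letters at finitely many existentially chosen positions. He proved that satisfiability reduces to the first-order theory of $\M$. We give a short, self-contained proof which constructs no automaton. A pigeonhole argument bounds the length of a shortest model independently of $\M$, and the existence of a model of bounded length is a first-order statement about $\M$. The same count also yields his theorem on chain logic and his logical characterizations of $\M$-automata.
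\end{abstract}

\maketitle

\section*{Introduction}

A logic for words over an infinite alphabet can remain decidable only if it limits comparisons between letters. Several limitations have been studied since the register automata of Kaminski and Francez \cite{KF}. B\`es \cite{Bes} takes as alphabet the domain of a structure $\M$, describes letters by first-order (FO) formulas, and relates the resulting automata and logics to the Feferman-Vaught theorem \cite{FV}. Spelten, Thomas and Winter \cite{STW} continue his study of chain logic. D'Antoni and Veanes \cite{DV} translate monadic second-order (MSO) logic over such alphabets into symbolic automata. Je\.z, Lin, Markgraf and R\"ummer \cite{JLMR} work with symbolic automata whose transitions share parameters. Recently Pi\'orkowski \cite{Pio} has characterized register automata by an MSO logic with restricted comparisons.

The main decidability theorem of B\`es \cite[Theorem 6.6]{Bes} concerns a logic $MSO_R^+$, in which any letter can be compared with the letters at finitely many existentially chosen positions. It states that the emptiness problem for this logic reduces to the FO theory of $\M$. His proof names the chosen letters by constants and translates the sentence into an automaton over the expanded structure, by adapting B\"uchi's theorem \cite{Bu60}. It then determines which sets of letter types occur as the expansion varies. The shortest route that we can assemble from later work replaces this last step by a search for a simple path with jointly satisfiable labels, as in \cite{JLMR}. It still needs the effective translation into automata labelled by formulas, and hence the splitting of labels into disjoint cases and determinization.

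Our purpose is to do without this translation. We only need a \emph{number} which bounds the length of a shortest model, because a word of known length is a tuple of elements of $\M$. To find this number it suffices to count the colours in a certain colouring of words. The colouring is never computed. It need not be definable in $\M$ or compatible with concatenation, and the size of the alphabet plays no role.

The ingredients are classical, and our contribution is the way they are combined. The idea of fixing the chosen letters is due to B\`es. The count is the numerical part of the usual constructions of congruences and types \cite{Ner,Bu62,She}. Sankaran, Adsul, Madan, Kamath and Chakraborty \cite{SAMKC} use automata to find short subwords of a model which retain prescribed positions, and they also expand quantifiers over a finite tuple. Sankaran \cite{San} obtains such subwords from composition lemmas.

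In Section \ref{sec:short} we bound the length of shortest models of MSO sentences over an arbitrary alphabet. In Section \ref{sec:main} we deduce B\`es's theorem, for relations of any arity. This completes the proof, which relies on no external result.

In Section \ref{sec:appl} we apply the same count to the other principal results of \cite{Bes}, namely the theorem on chain logic and the two logical characterizations of $\M$-automata. The only additional tool is Ramsey's theorem for pairs.

\section{Definitions and notations}\label{sec:def}

Alphabets are nonempty and may be infinite. We write $\Gamma^*$, $\Gamma^+$ and $\Gamma^\omega$ for the sets of finite, nonempty finite, and infinite words over $\Gamma$. Positions are numbered from $0$, and $w[i]$ is the letter of $w$ at position $i$.

\emph{MSO formulas over $\Gamma$} have variables $x,y,\dots$ for positions and $X,Y,\dots$ for sets of positions. They are built with $\neg,\wedge,\exists$ from the atoms $x<y$, $x=y$, $x\in X$ and $P(x)$. Here $P$ is an \emph{arbitrary} subset of $\Gamma$, and $P(x)$ holds in $w$ if $w[x]\in P$. Other connectives are abbreviations.

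Let $\LL$ be a relational language and $\M$ an $\LL$-structure with domain $\Sigma$. Its FO theory is denoted by $FO(\M)$. The structure $\M_\#$ has domain $D=\Sigma\cup\{\#\}$, where $\#$ is a new symbol. It has the relations of $\M$ and a predicate for $\{\#\}$, and its language is called $\LL_\#$. Given $w_1,\dots,w_k\in\Sigma^*$, we pad the shorter words on the right with $\#$ and read the result as one word $\langle w_1,\dots,w_k\rangle$ over $D^k$.

Suppose that each free variable of an $\LL_\#$-formula is declared either to equal $\#$ or to range over $\Sigma$. Split every quantifier into the same two cases. Each atom which involves $\#$ or its predicate then has a known truth value, which we substitute for it. This gives an equivalent $\LL$-formula, independent of $\M$. We call this \emph{removing $\#$}.

\section{Short models for MSO sentences}\label{sec:short}

\begin{defi}
A \emph{colouring} for a language $L\subseteq\Gamma^*$ is a map $h$ from $\Gamma^+$ to a finite set of colours such that membership in $L$ of a product $u_0u_1\cdots$ of words of $\Gamma^+$ depends only on the sequence $h(u_0),h(u_1),\dots$
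\end{defi}

The same definition, with infinite products, applies to $L\subseteq\Gamma^\omega$. The next example and proposition hold in both cases, but infinite words are needed only in Section \ref{sec:appl}.

\begin{exa}\label{exa:atoms}
Let $A,A'\subseteq\Gamma$. Colour a word with three bits, which tell whether it has a letter in $A$, whether it has a letter in $A'$, and whether it has a letter in $A$ strictly before a letter in $A'$. The bits of a product are determined by those of its factors. Thus each of the three properties defines a language which has a colouring with $8$ colours.
\end{exa}

\begin{prop}\label{prop:count}
Let $L,L'$ be languages over the same alphabet which have colourings with $n$ and $n'$ colours respectively. Then
\begin{enumerate}[\rm(1)]
\item the complement of $L$ has a colouring with $n$ colours;
\item $L\cap L'$ has a colouring with $nn'$ colours;
\item if the alphabet is $\Gamma\times C$ and $\pi$ erases the second component of each letter, then $\pi(L)$ has a colouring with $2^n$ colours.
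\end{enumerate}
\end{prop}

\begin{proof}
Let $h,h'$ be the given colourings. For (1) take $h$, and for (2) take the pair $(h,h')$. For (3) take $H(u)=\{h(v)\mid\pi(v)=u\}$. Indeed $u_0u_1\cdots$ belongs to $\pi(L)$ if and only if one can choose colours $c_i\in H(u_i)$ such that $c_0,c_1,\dots$ is the colour sequence of a product which belongs to $L$.
\end{proof}

Accordingly we attach a number $N$ to each formula:
\[
N(\text{atom})=8,\quad N(\neg\xi)=N(\xi),\quad N(\xi\wedge\xi')=N(\xi)N(\xi'),\quad N(\exists Z\,\xi)=2^{N(\xi)},
\]
where $Z$ is a variable of any sort. Given an MSO sentence $\chi$, let $\chi'$ be obtained by rewriting each quantification $\exists x\,\xi$ over positions as $\exists x\,(x=x\wedge\neg\,x<x\wedge\xi)$. We set $B(\chi)=N(\chi')$. This number depends neither on the alphabet nor on which sets $P$ appear in the atoms.

\begin{prop}\label{prop:short}
If an MSO sentence $\chi$ over $\Gamma$ holds in some finite word, then it holds in a word of length at most $B(\chi)$.
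\end{prop}

\begin{proof}
Let all variables of $\chi'$ range over sets of positions, and read the atoms as follows:
\begin{itemize}
\item $x<y$ says that some element of $x$ is smaller than some element of $y$;
\item $x=y$ and $x\in X$ say that the two sets meet;
\item $P(x)$ says that the letter at some element of $x$ belongs to $P$.
\end{itemize}
Then $x=x\wedge\neg\,x<x$ says that $x$ is a singleton, and for singletons the atoms have their usual meaning. Hence $\chi'$, read in this way, defines the same language $L$ as $\chi$.

A word together with $r$ sets of positions is a word over $\Gamma\times\{0,1\}^r$. Over these alphabets the atoms define languages as in Example \ref{exa:atoms}, while $\neg,\wedge,\exists$ are the three operations of Proposition \ref{prop:count}. By induction, $L$ has a colouring $h$ with $B(\chi)$ colours.

Let $w$ be a shortest word of $L$. If $|w|>B(\chi)$, then two nonempty prefixes of $w$ have the same colour. Replacing the longer one by the shorter one gives a shorter word of $L$, a contradiction.
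\end{proof}

\section{The emptiness problem for $MSO_R^+$}\label{sec:main}

We recall the logic of \cite[Section 6]{Bes}. Fix $k\geq1$ and let $\Gamma=D^k$. Let $F(z_1,\dots,z_m)$ be a first-order $\LL_\#$-formula, where $m\geq1$ and each $z_j$ is a block of $k$ variables. The atom $\theta_F(y_1,\dots,y_m)$ holds in $w\in\Gamma^*$ if
\[
\M_\#\models F(w[y_1],\dots,w[y_m]).
\]

\begin{defi}
The logic $MSO^+(\LL)$ is MSO with the atoms $\theta_F$ in place of the atoms $P(x)$. The fragment $MSO_R^+(\LL)$ consists of the sentences
\[
\psi=\exists x_1\dots\exists x_n\,\varphi
\]
such that the $x_i$ are not quantified again in $\varphi$, and each atom $\theta_F$ of $\varphi$ has at most one variable other than $x_1,\dots,x_n$. The relation \emph{defined} by $\psi$ is the set of tuples $(w_1,\dots,w_k)\in(\Sigma^*)^k$ such that $\langle w_1,\dots,w_k\rangle\models\psi$.
\end{defi}

\begin{exa}
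Let $k=1$ and let $F$ be $z_1=z_2$. The sentence $\exists x\forall y\,(\theta_F(x,y)\rightarrow x=y)$ belongs to the fragment. It says that some letter occurs exactly once.
\end{exa}

\begin{thm}\label{thm:main}
From an $MSO_R^+(\LL)$-sentence $\psi$ one can compute a number $b$ and a first-order $\LL$-sentence $\psi^*$ such that, for every $\LL$-structure $\M$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item the relation defined by $\psi$ is nonempty;
\item it contains a tuple of words of length at most $b$;
\item $\M\models\psi^*$.
\end{enumerate}
In particular, emptiness of $MSO_R^+$-definable languages and relations reduces to $FO(\M)$, which is \cite[Theorem 6.6]{Bes}.
\end{thm}

\begin{proof}
A word over $\Gamma$ has the form $\langle w_1,\dots,w_k\rangle$ if and only if none of its letters is $(\#,\dots,\#)$ and, in each component, $\#$ is followed only by $\#$. This can be expressed with unary atoms $\theta_F$, and we add it to $\varphi$ as a conjunct. Then (1) and (2) concern the models of $\psi$ in $\Gamma^*$.

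Suppose that $w\models\psi$, and let $a_1,\dots,a_n$ be the letters at some witnesses for $x_1,\dots,x_n$. Using dummy arguments, write each atom $\theta_F$ of $\varphi$ as $\theta_F(x_1,\dots,x_n,y)$, where $y$ may be one of the $x_i$. Replace it by $P(y)$, where
\[
P=\{a\in\Gamma\mid \M_\#\models F(a_1,\dots,a_n,a)\}.
\]
Call the resulting formula $\tilde\varphi$, put $P_i=\{a_i\}$, and consider the MSO sentence
\[
\chi=\exists x_1\dots\exists x_n\,\big(P_1(x_1)\wedge\dots\wedge P_n(x_n)\wedge\tilde\varphi\big).
\]
When the letter at each $x_i$ is $a_i$, the replacement changes no truth value. So $w\models\chi$, and every model of $\chi$ is a model of $\psi$. By Proposition \ref{prop:short}, $\psi$ has a model of length at most $b=B(\chi)$. Since $B$ ignores the sets in the atoms, $b$ is computed from $\psi$ without knowing $\M$ or the $a_i$. Thus (1) and (2) are equivalent.

For each $\ell\leq b$, expand the quantifiers of $\psi$ into finite disjunctions over the elements, or the subsets, of $\{0,\dots,\ell-1\}$. Replace the atoms involving $<$, $=$, $\in$ by their truth values, and $\theta_F(i_1,\dots,i_m)$ by $F(z_{i_1},\dots,z_{i_m})$. We get an $\LL_\#$-formula $\psi_\ell$ which says that the word $z_0\cdots z_{\ell-1}$ satisfies $\psi$. Hence (2) holds if and only if
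\[
\M_\#\models\bigvee_{\ell\leq b}\exists z_0\dots\exists z_{\ell-1}\,\psi_\ell .
\]
Removing $\#$ from this sentence gives $\psi^*$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Quantification over words}

We now allow words themselves to be quantified. Let $\PP$ be the structure with domain $D^\omega$ and the following relations:
\begin{itemize}
\item for each $\LL_\#$-formula $F$, the relation $[F](f_1,\dots,f_k)$, which holds if $\M_\#\models F(f_1[i],\dots,f_k[i])$ for some $i$;
\item the relation $f<g$, which holds if $f[i]\neq\#$ and $g[j]\neq\#$ for some $i<j$.
\end{itemize}
We regard $f=g$ as an abbreviation of $\neg[z_1\neq z_2](f,g)$. By Example \ref{exa:atoms} and Proposition \ref{prop:count}, an FO formula $\Phi(f_1,\dots,f_k)$ of $\PP$ defines a subset of $(D^k)^\omega$ which has a colouring with $N(\Phi)$ colours.

The structure $\PP$ is a generalized power of $\M_\#$, so its theory is known to reduce to $FO(\M)$ by \cite{FV} and \cite{Bu62}. We prove this directly by bounding quantifiers, in the manner of Ferrante and Rackoff \cite{FR}. Like B\"uchi \cite{Bu62} we use Ramsey's theorem \cite{Ram}: if the pairs of positive integers are given finitely many colours, then all pairs from some infinite set have the same colour.

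Call a sequence \emph{$p$-periodic} if it has the form $\alpha\beta^\omega$ with $|\alpha|=|\beta|=p$. It is then $q$-periodic for every positive multiple $q$ of $p$.

\begin{prop}\label{prop:periodic}
Let $\bar f=(f_1,\dots,f_k)$ be $p$-periodic, and let $n=N(\Phi)$. If $\PP\models\exists g\,\Phi(\bar f,g)$, then there is an $(n!\,p)$-periodic witness $g$.
\end{prop}

\begin{proof}
Let $L$ be the language defined by $\Phi$, let $h$ be a colouring for $L$ with $n$ colours, and let $\pi$ erase the component of $g$. Write $\bar f=\alpha\beta^\omega$ with $|\alpha|=|\beta|=p$. Take any witness $g$ and cut $(\bar f,g)$ into blocks $e_0e_1\cdots$ of length $p$. Give each pair $1\leq i<j$ the colour $h(e_i\cdots e_{j-1})$. Ramsey's theorem groups the blocks into a product $uv_0v_1\cdots$ in which all $v_i$ have the same colour. With $v=v_0$ we obtain
\[
uv^\omega\in L,\qquad \pi(u)=\alpha\beta^{s-1},\qquad \pi(v)=\beta^t,\qquad s,t\geq1 .
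\]
Among all $u,v$ with these properties, choose a pair with $s+t$ minimal. If $s>n$, then two of the prefixes of $u$ of lengths $p,2p,\dots,sp$ have the same colour, and replacing the longer by the shorter decreases $s$. If $t>n$, the same replacement in every copy of $v$ decreases $t$. Hence $s,t\leq n$, and the last component of $uv^\omega$ is the required witness.
\end{proof}

\begin{thm}\label{thm:power}
$FO(\PP)$ reduces to $FO(\M)$.
\end{thm}

\begin{proof}
A $p$-periodic sequence is determined by its first $2p$ letters. By induction on $\Phi(\bar f)$ we compute, for every $p$, an $\LL_\#$-formula $\Phi_p$ in these letters which is equivalent to $\Phi$ for $p$-periodic $\bar f$.

For $[F]$ take the disjunction over the positions $i<2p$, and for $f<g$ the disjunction over $i<j<3p$. Connectives are unchanged. For $\exists g\,\Phi$, put $q=N(\Phi)!\,p$. In $\Phi_q$, quantify existentially the $2q$ letters of $g$, and replace each letter of $f_j$ by the corresponding one among its first $2p$. This is correct by Proposition \ref{prop:periodic}. Finally, when $\Phi$ is a sentence, remove $\#$ from $\Phi_1$.
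\end{proof}

\subsection{Monadic chain logic}

Let $S_\M=(\Sigma^*;\mathit{EqLength},\preceq,(A_R)_R)$. Here $\mathit{EqLength}$ is equality of lengths, $\preceq$ is the prefix order, and $R$ ranges over equality and the relations of $\M$. The relation $A_R(w_1,\dots,w_m)$ holds if the words have the same nonzero length and their last letters satisfy $R$. \emph{Chain logic} is MSO logic in which set variables range over sets linearly ordered by $\preceq$. We code chains as in Thomas \cite{Tho} and B\`es \cite{Bes}.

\begin{cor}[{\cite[Theorem 5.2]{Bes}}]\label{cor:chain}
The chain logic theory of $S_\M$, and in particular $FO(S_\M)$, reduces to $FO(\M)$.
\end{cor}

\begin{proof}
In $\PP$, let $f$ represent the set $\{i\mid f[i]\neq\#\}$. Every subset of $\omega$ is represented. As in the proof of Proposition \ref{prop:short}, we can therefore quantify over positions and sets of positions, compare positions, and express $\M_\#\models F(f_1[x],\dots,f_k[x])$ for a position $x$.

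Identify $w\in\Sigma^*$ with $w\#^\omega$. These sequences are the $f$ for which some position $y$ satisfies $\forall x\,(f[x]\neq\#\leftrightarrow x<y)$, and then $y=|w|$. Thus $\Sigma^*$, $\mathit{EqLength}$ and the $A_R$ are definable in $\PP$. So is the relation ``$w$ is a prefix of $f$'', by $\forall x<|w|\ w[x]=f[x]$.

A pair consisting of $f\in\Sigma^\omega$ and $Z\subseteq\omega$ represents the chain of prefixes of $f$ whose length is in $Z$. Every chain arises in this way, and membership in it is definable. So chain logic translates effectively into the FO logic of $\PP$, and Theorem \ref{thm:power} applies.
\end{proof}

\subsection{Logic and $\M$-automata}

An \emph{$\M$-automaton} is a finite nondeterministic automaton with finitely many transitions, labelled by $\LL_\#$-formulas in $k$ variables. It reads $\langle w_1,\dots,w_k\rangle$, and may take a transition when the current letter satisfies the label. A relation is \emph{$MSO(\M)$-definable} if it is defined by an $MSO^+(\LL)$-sentence whose atoms $\theta_F$ are all unary. Definability is always without parameters.

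\begin{prop}[{\cite[Proposition 3.4 and Theorem 3.12]{Bes}}]
For $T\subseteq(\Sigma^*)^k$, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} below are equivalent. If $|\Sigma|\geq2$, they are also equivalent to {\rm(d)}.
\begin{enumerate}[\rm(a)]
\item $T$ is recognized by an $\M$-automaton.
\item $T$ is $MSO(\M)$-definable.
\item $T$ is FO-definable in $\PP$.
\item $T$ is FO-definable in $S_\M$.
\end{enumerate}
\end{prop}

\begin{proof}
(c)$\Rightarrow$(a). Let $L\subseteq(D^k)^\omega$ be the language of the defining formula, and let $h$ be the colouring built from Example \ref{exa:atoms} and Proposition \ref{prop:count}. By induction, the letters of any given colour form a set definable in $\M_\#$. Indeed this is clear for atoms and connectives, and for a projection we have $c\in H(a)$ if and only if $\exists z\ h(a,z)=c$.

Take as states the sets $L_u=\{f\mid uf\in L\}$, for finite words $u$. There are finitely many, since $h(u)$ determines $L_u$ when $u$ is nonempty. A letter $a$ leads from $L_u$ to $\{f\mid af\in L_u\}=L_{ua}$, which for fixed $u$ depends only on $h(a)$. So the letters leading from one state to another form a definable set, and this provides the label. The initial state is $L$, and a state is terminal if it contains $(\#,\dots,\#)^\omega$. This automaton recognizes $T$.

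The remaining implications are the usual codings.

(a)$\Rightarrow$(b). Quantify one set of positions for each transition. State that these sets partition the positions, that each letter satisfies the label of its transition, and that the transitions form a path from an initial to a terminal state. The empty word is included or excluded by a separate clause.

(b)$\Rightarrow$(c) and (d)$\Rightarrow$(c). Use the translations in the proof of Corollary \ref{cor:chain}. For (b), restrict the quantifiers to positions below $\max_j|w_j|$.

(b)$\Rightarrow$(d). Represent a position $i<\max_j|w_j|$ by any word of length $i+1$, and compare positions by means of $\mathit{EqLength}$ and $\preceq$. Let a pair of words represent the set of positions $i$ such that their prefixes of length $i+1$ exist and satisfy $A_=$. Since $|\Sigma|\geq2$, every set of positions is represented. To express $\theta_F(i)$, distinguish cases according to which $w_j$ have length at most $i$, and remove $\#$ from $F$. In the resulting formula, represent each letter by a word of length $i+1$ which ends with it, using a prefix of $w_j$ for $w_j[i]$. Then replace each relation $R$, including equality, by $A_R$.
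\end{proof}

Condition (c) shows that these relations are closed under boolean operations, cylindrification and projection \cite[Proposition 2.6]{Bes}. It also shows that a structure presented by $\M$-automata is definable in $\PP$, so that its FO theory reduces to $FO(\M)$ \cite[Theorem 3.9]{Bes}.

\section{Discussion and conclusion}

The reduction in Theorem \ref{thm:main} asks a single question about $\M$, and the question is the same for all structures. If the formulas $F$ occurring in $\psi$ are quantifier-free, then $\psi^*$ is existential, so only the existential theory of $\M$ is needed.

The exponential in Proposition \ref{prop:count}(3) is what remains of the subset construction, and some tower of exponentials is unavoidable. Indeed an elementary bound $b$ would give, by exhaustive search, an elementary algorithm for FO satisfiability on finite words over two letters. No such algorithm exists \cite{Sto}.

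Finally, B\`es remarks that his argument also applies to other logics of positions, for instance one which compares cardinalities of sets. Our count does not cover this variant, since the language of words with as many $a$'s as $b$'s has no colouring. The proof of Theorem \ref{thm:main} would apply to it given any computable bound in place of Proposition \ref{prop:short}.

\begin{thebibliography}{99}

\bibitem{Bes} A. B\`es. An application of the Feferman-Vaught theorem to automata and logics for words over an infinite alphabet. \emph{Log. Methods Comput. Sci.}, 4(1:8):1--23, 2008.

\bibitem{Bu60} J. R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem{Bu62} J. R. B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

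\bibitem{DV} L. D'Antoni and M. Veanes. Monadic second-order logic on finite sequences. In \emph{Proc. POPL}, 2017.

\bibitem{FV} S. Feferman and R. L. Vaught. The first order properties of products of algebraic systems. \emph{Fund. Math.}, 47:57--103, 1959.

\bibitem{FR} J. Ferrante and C. Rackoff. A decision procedure for the first order theory of real addition with order. \emph{SIAM J. Comput.}, 4(1):69--76, 1975.

\bibitem{JLMR} A. Je\.z, A. W. Lin, O. Markgraf and P. R\"ummer. Decision procedures for sequence theories. In \emph{Proc. CAV}, 2023. arXiv:2308.00175.

\bibitem{KF} M. Kaminski and N. Francez. Finite-memory automata. \emph{Theoret. Comput. Sci.}, 134:329--363, 1994.

\bibitem{Ner} A. Nerode. Linear automaton transformations. \emph{Proc. Amer. Math. Soc.}, 9:541--544, 1958.

\bibitem{Pio} R. Pi\'orkowski. Scoped MSO, register automata, and expressions: equivalence over data words. arXiv:2602.13120, 2026.

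\bibitem{Ram} F. P. Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem{San} A. Sankaran. A finitary analogue of the downward L\"owenheim-Skolem property. arXiv:1705.04493, 2017.

\bibitem{SAMKC} A. Sankaran, B. Adsul, V. Madan, P. Kamath and S. Chakraborty. Preservation under substructures modulo bounded cores. arXiv:1205.1358, 2012.

\bibitem{She} S. Shelah. The monadic theory of order. \emph{Ann. of Math.}, 102:379--419, 1975.

\bibitem{STW} A. Spelten, W. Thomas and S. Winter. Trees over infinite structures and path logics with synchronization. arXiv:1111.3107, 2011.

\bibitem{Sto} L. J. Stockmeyer. \emph{The complexity of decision problems in automata theory and logic}. PhD thesis, MIT, 1974.

\bibitem{Tho} W. Thomas. Infinite trees and automaton-definable relations over $\omega$-words. \emph{Theoret. Comput. Sci.}, 103:143--159, 1992.

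\end{thebibliography}

\end{document}
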